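\documentclass[11pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Smallest posets and permutation degree]{Smallest posets with automorphism group of given permutation degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every subgroup of $S_n$ is isomorphic to the automorphism group of a poset with at most $(1+o(1))2^n$ points. This is sharp, and for large $n$ the only extremal group is $A_n$. Exponentially many points are needed even for some $p$-groups of class two, and the logarithm of the minimum is NP-hard to approximate within any constant factor. The same results hold for graphs.
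\end{abstract}

\maketitle

\section{Introduction}

Since R. Frucht \cite{Fru} showed in 1938 that every finite group $G$ is the automorphism group of a graph, many authors have studied the least number $\alpha(G)$ of vertices of such a graph. In 1974 L. Babai \cite{Bab74} obtained $\alpha(G)\le 2|G|$ for all $G$ except $\Z_3,\Z_4,\Z_5$, and D. Deligeorgaki \cite{Del} later replaced $2|G|$ by $|G|$, with an explicit list of exceptions. The obvious lower bound for $\alpha(G)$ is the least degree $\mu(G)$ of a faithful permutation representation. For abelian groups W. Arlinghaus \cite{Arl} computed $\alpha(G)$, and it never exceeds $3\mu(G)$. In 1983 M. Liebeck \cite{Lie} solved a problem of Babai by showing that the alternating groups behave very differently:
\begin{equation}\label{liebeck}
\alpha(A_n)\ge 2^n-n-2\qquad\text{for all large } n.
\end{equation}

The story for posets begins in 1946 with G. Birkhoff \cite{Bir}. Let $\beta(G)$ be the least number of points of a poset with automorphism group isomorphic to $G$. Babai \cite{Bab80} proved $\beta(G)\le 3|G|$, and J. Morris and P. Spiga \cite{MS} showed that $2|G|$ points suffice for all but finitely many nonabelian groups. J. Barmak and A. Barreto \cite{BB} determined $\beta(G)$ for cyclic groups (see also \cite{GHZ}), and P. Das and S. Mawiong \cite{DM} treated $\Z_2\times\Z_{2^n}$. The examples of \cite{BB} give $\beta(G)\le 3\mu(G)$ for every abelian $G$. For an arbitrary subgroup of $S_n$, however, the general theorems above only give bounds of the order of $n!$.

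In this paper we determine how large $\alpha(G)$ and $\beta(G)$ can be in terms of $\mu(G)$. We prove (Corollary \ref{maincoro}) that
\[
\max_{G\le S_n}\beta(G)=(1+o(1))\,2^n,
\]
that for large $n$ the maximum is attained only by $A_n$, and that every other subgroup needs at most $(\frac12+o(1))2^n$ points. The same is true of $\alpha$, so Liebeck's example is the worst possible. We do not know of an earlier general bound of the form $C^n$. As in Bouwer's theorem \cite{Bou}, our posets contain the $n$ given points as an invariant subset, on which the automorphism group acts as $G$.

One might expect large alternating composition factors to be the only cause of exponential growth. This is false: for every prime $p$ there are $p$-subgroups of $S_n$ of nilpotency class two which need $2^{\Omega(n)}$ points (Theorem \ref{classtwo}). Moreover, for $2$-groups of class two given by generating permutations, it is NP-hard to approximate $\log\beta(G)$ or $\log\alpha(G)$ within any constant factor (Theorem \ref{hard}). Unless $\mathrm{P}=\mathrm{NP}$, no efficiently computable formula can extend those of \cite{Arl,BB} to these groups, even approximately.

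Section \ref{secexamples} associates a poset with each ordering of the points of a permutation group. The construction adapts the trellis of a group code \cite{FT}, and for alternating groups it leads to oriented subsets, as in Liebeck's graphs. In Section \ref{seclemmas} we use subnormal subgroups to find a good ordering. In Section \ref{secweights} we assign weights to the primitive components of the group and prove the upper bound; here we rely on the classification of finite simple groups, mainly through the estimates of A. Mar\'oti \cite{Mar}. The last section contains the groups of class two. Their construction is inspired by the use of linear equations on expanding graphs in \cite{Urq,CFI}.

\section{Construction of the examples}\label{secexamples}

All groups, graphs and posets are finite, and $\log$ is the natural logarithm. Let $G$ act on a set $X$. The pointwise stabilizer of $\Delta\subseteq X$ is denoted by $G_{(\Delta)}$, and the orbits of $G$ on $X\times X$ are called orbitals. The action is \textit{closed} if it is faithful and every permutation of $X$ which maps each orbital to itself is induced by an element of $G$. This is the usual notion of a $2$-closed group. The automorphism group of a graph or of a poset has a closed action on its points.

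By a \textit{coloured graph} we mean a bipartite graph with coloured vertices, in which no colour appears on both sides. Its automorphisms are required to preserve colours.

\begin{lemma}\label{convert}
\textup{(a)} If $\Gamma$ is a coloured graph with $N$ vertices and $r$ colours, then $\beta(\Aut(\Gamma))\le N+r+2$.

\textup{(b)} If $G$ has a closed action on a set $X$ of $N\ge2$ points, then $G$ is the automorphism group of a coloured graph with $O(N\log N)$ vertices and $O(\log N)$ colours, in which $X$ is a colour class. In particular $\beta(G)=O(N\log N)$.

\textup{(c)} If $G\neq1$, then $\alpha(G)\le\beta(G)+\log_2\beta(G)+6$.
\end{lemma}
\begin{proof}
(a) Number the colours $1,\ldots,r$, starting with those of one side, and order the vertices by directing all edges away from that side. Add a chain $c_1<\cdots<c_{r+2}$, and put $c_i<x$ when $x$ has colour at least $i$. A vertex of colour $i$ now has height $i$, and $c_{r+2}$ is the only point of height $r+1$. Hence every automorphism fixes the chain and preserves colours.

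(b) Label the orbitals with different binary words of length $l=O(\log N)$. The colour classes are the sets $X\times\{i\}$ for $0\le i\le l+2$. Join $(x,1)$ to $(x,i)$ for every $i\ge2$, and join $(x,0)$ to $(x,2)$. These edges force an automorphism to act in the same way on all copies of $X$. Finally join $(y,0)$ to $(x,2+j)$ if the $j$th digit of the orbital of $(x,y)$ is $1$.

(c) Let $P$ be a poset with $N=\beta(G)$ points and group $G$. Orbits are antichains, and all the comparabilities between two given orbits go in the same direction. So $G$ is the group of those automorphisms of the comparability graph which preserve each orbit. Add to this graph a path $u_1,\ldots,u_l$ with $l=\lceil\log_2N\rceil+3$. Join $u_1$ and $u_2$ to all of $P$, and $u_l$ to no point of $P$. Join the other $u_j$ to unions of orbits, so that different orbits have different neighbours in the path. Add a vertex $z$ adjacent to all the $u_j$ and a vertex $z'$ adjacent only to $z$. Since $z'$ is the only vertex of degree one, every automorphism fixes $z'$, $z$ and the path, and therefore preserves each orbit.
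\end{proof}

\begin{defi}
For $G\le\Sym(\Omega)$ and $\Delta\subseteq\Omega$, define
\[
\lambda(\Delta)=|G:G_{(\Delta)}\times G_{(\Omega\sm\Delta)}|.
\]
\end{defi}

\begin{prop}\label{trellis}
Let $G\le\Sym(\Omega)$, let $\omega_1,\ldots,\omega_n$ be an ordering of $\Omega$, and let $\Delta_k=\{\omega_1,\ldots,\omega_k\}$. Then $G$ has a closed action on a set of $n+\sum_{k=0}^n\lambda(\Delta_k)$ points which contains $\Omega$.
\end{prop}
\begin{proof}
Put $D_k=G_{(\Delta_k)}$, $U_k=G_{(\Omega\sm\Delta_k)}$ and $H_k=D_k\times U_k$. The $D_k$ decrease and the $U_k$ increase. Let $X$ be the disjoint union of $\Omega$ and the coset spaces $G/H_k$, and let $x_k\in G/H_k$ be the trivial coset. Let $h\in\Sym(X)$ preserve every orbital.

We claim that for each $k$ we can multiply $h$ by an element of $G$ so that it fixes $x_0,\ldots,x_k$ and $\omega_1,\ldots,\omega_k$. This is clear for $k=0$, as $H_0=G$. Suppose $h$ fixes these points. Then $(x_k,hx_{k+1})$ is in the orbital of $(x_k,x_{k+1})$, so $hx_{k+1}\in H_kx_{k+1}$. Since $U_k\le H_{k+1}$, we have $hx_{k+1}=gx_{k+1}$ for some $g\in D_k$. The element $g$ fixes $x_0,\ldots,x_k$ and $\Delta_k$ pointwise, so $g^{-1}h$ fixes these points and also $x_{k+1}$. Therefore it preserves the orbits of $H_{k+1}$ on $\Omega$, and with them the set $\Delta_{k+1}$. Thus it fixes $\omega_{k+1}$, and the claim follows.

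So $h$ agrees with an element of $G$ on $\Omega\cup\{x_0,\ldots,x_n\}$. In particular, if $h$ is trivial on $\Omega$, it fixes every $x_k$. Applying this to the conjugates of $h$ under $G$, we see that it is then trivial on $X$. Hence the action is closed.
\end{proof}

The choice of the ordering matters. If $S_m$ acts diagonally on two copies of $\{1,\ldots,m\}$ and $\Delta$ is the first copy, then $\lambda(\Delta)=m!$. If we alternate between the copies, all the $\lambda(\Delta_k)$ are at most $m2^m$.

For groups close to $A_n$ we need a more economical version of the construction.

\begin{prop}\label{sign}
Let $T$ and $R$ be disjoint sets of $t\ge7$ and $s\ge0$ points, and let $\Alt(T)\le G\le\Sym(T)\times\Sym(R)$. Then
\[
\beta(G)\le(1+O(t^{-1/2}))\,2^t+O((s+6)!).
\]
\end{prop}
\begin{proof}
A set of pairs or triples taken from given colour classes can be \textit{imposed} on a coloured graph as follows. Add a vertex for each tuple and join it to each entry by a path of length $2$ or $3$, whichever keeps the graph bipartite. Give new colours to the new vertices according to their positions. The automorphisms of the resulting graph are those of the old one which preserve the set of tuples.

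For $k\ge2$, let $O_k$ be the set of $k$-tuples $[a_1,\ldots,a_k]$ of different elements of $T$, taken up to even permutations of the entries. Put $m=\lceil t/2\rceil$. Consider the graph with colour classes $T,O_2,\ldots,O_m,\{\pm\}$, where $[a_1,\ldots,a_k]$ is adjacent to $[a_1,\ldots,a_{k-1}]$ for $k\ge3$. Impose the triples $([a,b],a,b)$. Impose also the triples $(A,B,\varepsilon)\in O_m\times O_{t-m}\times\{\pm\}$ in which $A$ and $B$ are disjoint and $\varepsilon$ is the sign of their concatenation, relative to a fixed ordering of $T$. We obtain a coloured graph $\Gamma$ with $O(t)$ colours and
\[
\sum_{k=2}^m2\binom tk+O\left(\binom tm\right)=(1+O(t^{-1/2}))\,2^t
\]
vertices. The group $\Sym(T)$ acts on $\Gamma$, and it acts on $\{\pm\}$ through the sign. An automorphism which is trivial on $T$ is trivial on $O_2$. It is then trivial on every $O_k$, because for $k\ge3$ an element of $O_k$ is determined by its neighbours in $O_{k-1}$, and so it is also trivial on $\{\pm\}$. Thus $\Aut(\Gamma)=\Sym(T)$.

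Let $\overline G$ be the permutation group induced by $G$ on $\{\pm\}\cup R$. By Proposition \ref{trellis} and Lemma \ref{convert}(b), it is the automorphism group of a coloured graph with $O((s+6)!)$ vertices which contains a copy of $\{\pm\}\cup R$. Take the disjoint union with $\Gamma$, using different colours, and impose the two pairs that identify the two copies of $\{\pm\}$. The automorphism group is the preimage of $\overline G$ in $\Sym(T)\times\Sym(R)$. This is $G$, because $\Alt(T)\le G$. Now apply Lemma \ref{convert}(a).
\end{proof}

\section{Lemmas}\label{seclemmas}

A subgroup $M$ of a group $G$ is \textit{one-headed} if it is subnormal, perfect, and has a unique maximal normal subgroup $M^\circ$. The simple group $M/M^\circ$ is its \textit{head}. Every proper subnormal subgroup of $M$ lies in $M^\circ$, so every nontrivial quotient of $M$ maps onto the head. In particular, if the head is $A_t$, then every nontrivial orbit of $M$, in any action, has at least $t$ elements. The next lemma goes back to Wielandt \cite{Wie}; we include a proof.

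\begin{lemma}\label{wielandt}
\textup{(a)} If $M$ is one-headed, $H$ is subnormal in $G$ and $M\not\le H$, then $H$ normalizes $M$.

\textup{(b)} If $H$ is normal in $G$, the nonabelian composition factors of $G/H$, counted with multiplicity, are the heads of the one-headed subgroups of $G$ not contained in $H$.
\end{lemma}
\begin{proof}
We first prove the following statement.

\smallskip
$(*)$ If $H\trianglelefteq J$, $J/H$ is perfect, and $A,B$ are subnormal in $J$ with $AH=BH=J$, then $(A\cap B)H=J$.
\smallskip

Take $A=A^0\trianglelefteq\cdots\trianglelefteq A^r=J$ and put $B^i=A^i\cap B$. Assume $B^{i+1}H=J$, which is true for $i+1=r$. The group $B^{i+1}$ is subnormal in $A^{i+1}$ and normalizes $A^i$, so a long enough commutator $[A^i,B^{i+1},\ldots,B^{i+1}]$ lies in $B^i$. This commutator maps onto the perfect group $J/H$. Hence $B^iH=J$, and $(*)$ follows by induction.

(a) Replace $H$ by the largest term not containing $M$ in a subnormal series from $H$ to $G$. Then $M$ normalizes $H$. For $h\in H$, apply $(*)$ to $M$ and $M^h$ in $J=MH$. We get $M=(M\cap M^h)(M\cap H)$. The second factor lies in $M^\circ$, so the first does not. Being subnormal in $M$, it equals $M$.

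(b) Using a composition series from $H$ to $G$, we can assume that $G/H$ is simple. If $M\not\le H$ is one-headed, then $MH=G$ and $M\cap H=M^\circ$, so its head is $G/H$. By $(*)$ there is at most one such $M$. If $G/H$ is nonabelian, a subnormal subgroup $M$ minimal subject to $MH=G$ is one-headed.
\end{proof}

We will use the following estimates. A primitive group of degree $d$ is a \textit{giant} if it contains $A_d$.

\begin{theorem}[Mar\'oti {\cite[Theorem 1.1, Corollaries 1.1 and 1.2]{Mar}}]\label{maroti}
Let $L$ be a primitive group of degree $d$ which is not a giant. Then $|L|<3^d$ and $|L|<50\,d^{\sqrt d}$. Moreover, one of the following holds: \textup{(i)} $(A_m)^r\le L\le S_m\wr S_r$ in a product action of degree $d=\binom mk^r$; \textup{(ii)} $L$ is one of $M_{11},M_{12},M_{23},M_{24}$; \textup{(iii)} $|L|<d^{1+\lfloor\log_2d\rfloor}$.
\end{theorem}

In the rest of this section and in the next one, $G\le\Sym(\Omega)$ and $n=|\Omega|$ is larger than a suitable absolute constant. The support $\supp M$ of a subgroup $M$ is the set of points moved by some element of $M$.

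\begin{defi}
Let $\mathcal M$ be the set of one-headed subgroups $M$ of $G$ whose head is $A_t$ for some $t=t(M)\ge7$. For $M,M'\in\mathcal M$, we say that $M'$ \textit{crosses} $M$ if their supports meet, neither subgroup contains the other, and $t(M')\ge t(M)$. We call $M$ \textit{uncrossed} if no member of $\mathcal M$ crosses it, and \textit{huge} if $t(M)>n^{2/3}$.
\end{defi}

If $M'$ crosses $M$, each normalizes the other by Lemma \ref{wielandt}(a). If two uncrossed subgroups have intersecting supports, then one contains the other. In particular, different conjugates of an uncrossed subgroup have disjoint supports.

Fix a prime $q$ with $n^{1/3}<q\le2n^{1/3}$.

\begin{lemma}\label{huge}
Let $M$ be huge and $t=t(M)$. Then $\supp M$ has a canonical partition into $t$ sets, its \textit{columns}, on which $M$ acts as $A_t$ with kernel $M^\circ$. Furthermore:

\textup{(a)} $M$ is uncrossed.

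\textup{(b)} If $M'<M$ is an uncrossed member of $\mathcal M$, then $\supp M'$ lies in one column.

\textup{(c)} For every set $J$ of columns, the elements of $M$ which fix all the points outside these columns induce on $J$ a group of order at least $|J|!/q!$.
\end{lemma}
\begin{proof}
Take a nontrivial orbit of $M$ and a system of blocks in it on which $M$ acts primitively. The induced group has order at least $t!/2>50\,n^{\sqrt n}$, so it is a giant. Being perfect, it is alternating. Thus there are $t$ blocks and the kernel is $M^\circ$. Each block has fewer than $n^{1/3}<t-1$ points. Its stabilizer in $M/M^\circ$, which is isomorphic to $A_{t-1}$, permutes transitively the $M^\circ$-orbits inside it. Hence the block is a single $M^\circ$-orbit.

The group $M/M^\circ$ has exactly $t$ subgroups of index $t$. For each of them, define a column as the union of the $M^\circ$-orbits in $\supp M$ which have that stabilizer. Each column has at most $n/t<n^{1/3}$ points.

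(a) Suppose $M'$ crosses $M$. Then $[M,M']\le M\cap M'\le M^\circ$. So $M'$ centralizes $M/M^\circ$ and preserves each column. But $M'$ moves a point of some column, and its nontrivial orbits have at least $t(M')\ge t>n^{1/3}$ points. This is a contradiction.

(b) We have $M'\le M^\circ$. Suppose that $M$ normalizes $M'$. Since $M$ is perfect and alternating groups have solvable outer automorphism groups, $M$ induces on the head of $M'$ exactly its inner automorphisms. The kernel of this action is then $M^\circ$, which is absurd, as $M'$ acts nontrivially. Thus $M'$ has at least $t$ conjugates under $M$. If $\supp M'$ meets exactly $j$ columns, it also has at least $\binom tj$ conjugates. Their supports are disjoint, so $j\cdot\max\{t,\binom tj\}\le n$. Since $\binom t2>n$, this forces $j=1$.

(c) There is nothing to prove if $|J|<q$. The columns have fewer than $q$ points, so $q$ does not divide $|M^\circ|$. Hence every $q$-cycle on $J$ is induced by an element of $M$ of order $q$. This element fixes pointwise each column that it preserves, and it fixes $\Omega\sm\supp M$ pointwise. If $|J|\ge q$, the $q$-cycles generate $\Alt(J)$.
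\end{proof}

A \textit{tree} is a $G$-invariant family $\T$ of nonempty subsets of $\Omega$, containing $\Omega$ and the singletons, in which any two members are disjoint or nested. The members which are not singletons are its \textit{vertices}. The \textit{children} of a vertex $u$ are the maximal members properly contained in $u$. Let $d_u$ be their number, and let $L_u$ be the group induced on them by the setwise stabilizer $G_u$. Note that
\begin{equation}\label{degrees}
\sum_u(d_u-1)=n-1.
\end{equation}

\begin{lemma}\label{tree}
There is a tree $\T$ which contains the supports of all uncrossed members of $\mathcal M$ and the columns of all huge ones, and in which every $L_u$ is trivial or primitive.
\end{lemma}
\begin{proof}
By Lemma \ref{huge}(a), (b) and the comments preceding that lemma, these supports and columns, together with $\Omega$ and the singletons, form a tree. Let $\T$ be a maximal tree containing it. If some $L_u$ is neither trivial nor primitive, it has an orbit or a block consisting of more than one and fewer than $d_u$ children. The union of these children and its $G$-translates can be added to $\T$, a contradiction.
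\end{proof}

\section{Weights and the upper bound}\label{secweights}

Fix a tree $\T$ as in Lemma \ref{tree}, and order $\Omega$ so that every member of $\T$ is an interval. Put
\[
c=720^{1/10}=1.930\ldots,\qquad \log c=0.6579\ldots.
\]
For a group $H$, let $\rho(H)$ be the product of the orders of those composition factors which are not of the form $A_t$ with $t\ge7$. A vertex $u$ is \textit{multiple} if $L_u$ has at least two composition factors of that form, counted with multiplicity. Let $\varepsilon_u=1$ if $u$ is multiple and $\varepsilon_u=0$ otherwise. The \textit{weight} of $u$ is
\[
w(u)=\frac12\log\rho(L_u)+\sum_{A_t}\left(\frac{13}{6t}+\varepsilon_u\right)\log\frac{t!}2,
\]
where the sum runs over the composition factors $A_t$ of $L_u$ with $t\ge7$.

\begin{lemma}\label{weights}
For every vertex $u$, $w(u)\le(d_u-1)\log c$.
\end{lemma}
\begin{proof}
Write $d=d_u$ and $L=L_u$. We can assume that $L$ is primitive. If $d\le6$, then $w(u)\le\frac12\log d!\le(d-1)\log c$. Assume $d\ge7$. If $L$ is a giant, then $d!/2\le(d/2)^d$ gives
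\[
w(u)\le\tfrac12\log2+\tfrac{13}6\log\tfrac d2\le(d-1)\log c.
\]
If $L$ is not a giant and $u$ is not multiple, then $\frac{13}{42}<\frac12$ and Theorem \ref{maroti} give $w(u)\le\frac12\log|L|<\frac d2\log3\le(d-1)\log c$.

Suppose now that $u$ is multiple. Then $w(u)\le\frac{55}{42}\log|L|$. As $\frac{55}{84}<\log c$, it is enough to prove that $\log|L|\le(d-1)/2$.

First we note that $d\ge49$. Indeed, $49$ divides $|L|$, and $L$ is not almost simple because it has two nonabelian composition factors. If $d<49$, the O'Nan--Scott theorem \cite[Chapter 4]{DixM} leaves only subgroups of $S_5\wr S_2$, of $S_6\wr S_2$, and of $\mathrm{AGL}(e,p)$ with $p^e<49$. None of these has order divisible by $49$.

For $d\ge128$ the inequality follows from $|L|<50\,d^{\sqrt d}$. Let $49\le d<128$. In case (iii) of Theorem \ref{maroti} we use $6\log d\le(d-1)/2$ for $d\ge49$ and $7\log d\le(d-1)/2$ for $d\ge64$. Case (ii) does not occur. In case (i) we need $r\ge2$ and $\max\{m,r\}\ge7$. Hence $r=2$, $d=m^2$ and $7\le m\le11$, and then $\log(2\cdot m!^2)\le(m^2-1)/2$.
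\end{proof}

Let $\Delta$ be a nonempty initial segment of $\Omega$, with last point $\omega$. Let $\Omega=v_0\supset v_1\supset\cdots\supset v_s=\{\omega\}$ be the members of $\T$ containing $\omega$. Put $N_0=G$, let $N_{i+1}$ be the kernel of the action of $N_i$ on the children of $v_i$, and let $N=N_s$. All these subgroups are subnormal in $G$, and $N$ fixes $\omega$. The set $\Delta$ is the union of $\{\omega\}$ and some children of the $v_i$, so it is $N$-invariant. We can therefore define
\[
Q=N/(N_{(\Delta)}\times N_{(\Omega\sm\Delta)}).
\]
A member of $\T$ not containing $\omega$ lies in $\Delta$ or in $\Omega\sm\Delta$.

\begin{lemma}\label{cut}
We have $\log|Q|\le\sum w(u)$, where the sum is over the vertices $u$ which do not contain $\omega$.
\end{lemma}
\begin{proof}
List the vertices contained in $\Delta\sm\{\omega\}$ as $u_1,u_2,\ldots$, in order of nonincreasing size. Put $K_0=N$, and let $K_i$ be the subgroup of $N$ which fixes all the children of $u_1,\ldots,u_i$. Then $K_{i-1}$ fixes $u_i$ and $K_i\trianglelefteq K_{i-1}$. Since $K_{i-1}$ is subnormal in $G$, the quotient $K_{i-1}/K_i$ is isomorphic to a subnormal subgroup of $L_{u_i}$. The last $K_i$ is $N_{(\Delta)}$. Hence $\rho(Q)\le\rho(N/N_{(\Delta)})\le\prod_i\rho(L_{u_i})$. The same argument applies to $\Omega\sm\Delta$. Multiplying the two inequalities, we get
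\begin{equation}\label{half}
\log\rho(Q)\le\sum_{u\not\ni\omega}\tfrac12\log\rho(L_u).
\end{equation}

By Lemma \ref{wielandt}(b), the remaining composition factors of $Q$ are the heads of the subgroups $M\in\mathcal M$ which lie in $N$ but not in $N_{(\Delta)}\times N_{(\Omega\sm\Delta)}$. Every such $M$ is crossed. Otherwise its support would be a member of $\T$ not containing $\omega$, and so it would lie in $\Delta$ or in $\Omega\sm\Delta$.

We say that a vertex $u$ is a \textit{node} of $M\in\mathcal M$ if $M$ fixes $u$ and moves a child of $u$. The nodes of a subgroup $M\le N$ do not contain $\omega$. By Lemma \ref{wielandt}(b), applied to $G_u$, different members of $\mathcal M$ with node $u$ account for different composition factors of $L_u$. Put $f(t)=\frac1t\log(t!/2)$, an increasing function of $t$. For each crossed $M\le N$ we will distribute the amount $\log|M/M^\circ|$ among pairs formed by a member of $\mathcal M$ and one of its nodes, not containing $\omega$.

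\medskip\noindent\textbf{Case 1.} $M$ has a multiple node $u$. We give the whole amount to $(M,u)$.

\medskip
If $M$ has no multiple node, choose $M'$ crossing $M$ and a point $x$ in both supports. Let $v$ and $v'$ be the smallest members of $\T$ containing $x$ which are fixed by $M$ and by $M'$, respectively. They are nodes of these subgroups, and $v\ne v'$ because $v$ is not multiple.

\medskip\noindent\textbf{Case 2.} $v\subset v'$. The $M'$-orbit of $v$ is nontrivial, so it has at least $t(M')\ge t(M)$ members. They are all nodes of $M$, since $M'$ normalizes $M$. We divide the amount equally among the corresponding pairs $(M,u)$. Each receives at most $f(t(M))$.

\medskip\noindent\textbf{Case 3.} $v'\subset v$. The child of $v$ containing $x$ has an $M$-orbit $\mathcal O$ with at least $t(M)$ members. Let $E(M)$ be the set of nodes of $M'$ which are contained in a member of $\mathcal O$. Since $M$ normalizes $M'$, all members of $\mathcal O$ contain the same number of them. We divide the amount equally among the pairs $(M',u)$ with $u\in E(M)$.

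\medskip
Fix a pair $(M',u)$, and let $M_1,\ldots,M_k$ be the subgroups which contribute to it under Case 3. The nodes $v$ chosen for them all contain $u$, and they are different because they are not multiple. Number the $M_i$ so that these nodes increase. For $i>1$, the child containing $u$ of the node of $M_i$ contains the node of $M_{i-1}$, and hence every element of $E(M_{i-1})$. Thus $|E(M_1)|\ge t(M_1)$ and $|E(M_i)|\ge t(M_i)|E(M_{i-1})|$, which gives $|E(M_i)|\ge7^{i-1}t(M_i)$. With $t'=t(M')$, these subgroups contribute at most
\[
\sum_{i=1}^k7^{1-i}f(t(M_i))\le\tfrac76f(t').
\]
Under Cases 1 and 2 the pair only receives from $M'$ itself, and it receives at most $f(t')+\varepsilon_u\log(t'!/2)$. The total is therefore at most $(\frac{13}{6t'}+\varepsilon_u)\log(t'!/2)$. Adding over all the pairs and using (\ref{half}) completes the proof.
\end{proof}

\begin{theorem}\label{main}
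Let $G\le S_n$, and let $t$ be the largest degree of a nonabelian alternating composition factor of $G$, with $t=0$ if there is none. Then
\[
\beta(G)\le2^t\,c^{\,n-t}\exp(O(n^{2/3}\log^2n)),
\]
where $c=720^{1/10}<2$ and the implied constant is absolute.
\end{theorem}
\begin{proof}
By Proposition \ref{trellis} and Lemma \ref{convert}(b), it suffices to prove this bound for $\lambda(\Delta)$, where $\Delta$ is an initial segment as above. We have
\begin{equation}\label{index}
\lambda(\Delta)=|G:N|\cdot|Q|\cdot\frac{|N_{(\Delta)}|}{|G_{(\Delta)}|}\cdot\frac{|N_{(\Omega\sm\Delta)}|}{|G_{(\Omega\sm\Delta)}|}.
\end{equation}
The index $|G:N|$ is the product of the orders of the groups $R_i=N_i/N_{i+1}$, and $R_i$ is subnormal in $L_{v_i}$. If $R_i\ne1$, then $L_{v_i}$ is transitive and $|v_i|=d_{v_i}|v_{i+1}|$. So at most $\log_2n$ of the $R_i$ are nontrivial. By Theorem \ref{maroti}, we have $\log|R_i|=O(n^{2/3}\log n)$ unless $R_i$ is a giant of degree $d>n^{2/3}$. This exception occurs for at most one $i$.

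If it does not occur, then (\ref{degrees}), (\ref{index}) and Lemmas \ref{weights} and \ref{cut} give $\lambda(\Delta)\le c^n\exp(O(n^{2/3}\log^2n))$, which is enough.

Suppose that $R_i$ is a giant of degree $d>n^{2/3}$. By Lemma \ref{wielandt}(b), there is a huge $M\le N_i$ which acts as $A_d$ on the children of $v_i$. Note that $d\le t$. The set $v_i$ is an $M$-invariant subset of $\supp M$, so it meets every column. The columns belong to $\T$, and therefore $v_i=\supp M$ and its $d$ children are the $d$ columns.

Let $\omega$ be in the $j$th column. The first $j-1$ columns lie in $\Delta$ and the last $d-j$ lie in $\Omega\sm\Delta$. The group $N$ acts trivially on the set of columns, so Lemma \ref{huge}(c) gives
\[
|G_{(\Omega\sm\Delta)}|\ge\frac{(j-1)!}{q!}\,|N_{(\Omega\sm\Delta)}|,\qquad
|G_{(\Delta)}|\ge\frac{(d-j)!}{q!}\,|N_{(\Delta)}|.
\]
Moreover $|R_i|\le d!\le d\,2^d\,(j-1)!\,(d-j)!$ and $\log q!=O(n^{1/3}\log n)$. Finally, the vertex $v_i$ does not appear in the sum of Lemma \ref{cut}, so $|Q|\le c^{n-d}$ by (\ref{degrees}) and Lemma \ref{weights}. Substituting in (\ref{index}), we obtain
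\[
\lambda(\Delta)\le2^dc^{\,n-d}\exp(O(n^{2/3}\log^2n)).
\]
The result follows, since $d\le t$ and $c<2$.
\end{proof}

\begin{coro}\label{maincoro}
Both $\alpha(A_n)$ and $\beta(A_n)$ are $(1+O(n^{-1/2}))2^n$. For every other subgroup $G$ of $S_n$, both $\alpha(G)$ and $\beta(G)$ are at most $(\frac12+o(1))2^n$, uniformly in $G$. In particular, for large $n$, the group $A_n$ is the only subgroup of $S_n$ at which $\alpha$ or $\beta$ attains its maximum.
\end{coro}
\begin{proof}
The first assertion follows from Proposition \ref{sign} with $s=0$, Lemma \ref{convert}(c) and (\ref{liebeck}). By Lemma \ref{convert}(c), it is enough to prove the second one for $\beta$. Let $t$ be as in Theorem \ref{main}. If $t\le n-n^{3/4}$, that theorem gives $\beta(G)=o(2^n)$.

Otherwise there is a huge $M$ with $t(M)=t>n/2$. Its columns are singletons, so $M=\Alt(T)$ for a set $T$ of $t$ points. Different conjugates of $M$ have disjoint supports, and hence $T$ is $G$-invariant. Proposition \ref{sign}, with $s<n^{3/4}$, gives $\beta(G)\le(1+o(1))2^t$. This is the required bound unless $t=n$. In that case $G=S_n$, which is the automorphism group of an antichain of $n$ points.
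\end{proof}

\begin{remark}\label{solvable}
If $G$ is solvable, then $w(u)=\frac12\log|L_u|\le\frac16(d_u-1)\log24$ by Dixon's bound \cite{Dix} on the order of a solvable permutation group. The proof of Theorem \ref{main} then gives $\beta(G)\le24^{n/6+o(n)}$, where $24^{1/6}<1.7$. We do not know the best base for solvable groups, but we will now see that it is greater than $1$.
\end{remark}

\section{Groups of class two and the lower bound}\label{seclower}

We use the following standard fact about expanders (see \cite{HLW,PY}). There is a constant $D$ such that, for each $m$, one can construct in polynomial time a multigraph $X_m$ on $\{1,\ldots,m\}$, with degrees at most $D$, in which at least $|S|$ edges leave every set $S$ of at most $m/2$ vertices.

Fix a prime $p$. Let $\mathcal S$ be a system of $m\ge1$ linear equations $\ell_i(u)=s_i$ over $\Z_p$, in $l\le3m$ unknowns, each of which occurs in at most $D+1$ equations. Let $\nu$ be the least number of equations violated by a vector $u\in\Z_p^l$.

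Put $W=\Z_{p^2}^m\times\Z_p^l$, and write its elements as $y=(y_1,\ldots,y_m;u)$. Let $E$ be the disjoint union of the set of edges of $X_m$ and the set of equations. For $e\in E$ define a homomorphism $f_e:W\to\Z_{p^2}$ by
\[
f_e(y)=
\begin{cases}
y_i-y_j&\text{if $e$ is an edge with ends $i<j$,}\\
p\,(\ell_i(u)-s_iy_i)&\text{if $e$ is the $i$th equation.}
\end{cases}
\]
The \textit{length} $|y|$ is the number of $e\in E$ with $f_e(y)\ne0$. All the $f_e$ vanish at $\kappa=(p,\ldots,p;0)$. Let
\[
Y=W/\langle\kappa\rangle,\qquad Z=\Hom(Y,\Z_{p^2}).
\]
We regard the $f_e$ as elements of $Z$, and the length as a function on $Y$. The groups $Y$ and $Z$ are dual to each other, and every homomorphism from a subgroup of $Y$ to $\Z_{p^2}$ extends to $Y$.

Let $o_e$ be the order of $f_e$ in $Z$, and let $A=\prod_e\Z_{o_e}$. Define $G(\mathcal S)$ as the set $A\times A\times Z$ with the product
\[
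(a,b,z)(a',b',z')=\Big(a+a',\;b+b',\;z+z'+\sum_ea_eb'_ef_e\Big).
\]
The commutator of these two elements is $\sum_e(a_eb'_e-a'_eb_e)f_e$. Thus $G(\mathcal S)$ is a $p$-group of class at most two, and its centre is exactly $Z$.

\begin{prop}\label{system}
There is an integer $C$, depending only on $p$, such that $G=G(\mathcal S)$ has the following properties.

\textup{(a)} It has a faithful action on at most $Cm$ points, for which generating permutations can be computed from $\mathcal S$ in polynomial time.

\textup{(b)} It has a closed action on at most $Cm+p^{4\nu+2}$ points.

\textup{(c)} Every closed action of $G$ has at least $p^{\nu/4}$ points.
\end{prop}
\begin{proof}
(a) For $e\in E$ and $y\in Y$ consider the normal subgroups
\begin{align*}
H_e&=\{(a,b,z):a_e=b_e=0\},\\
H_y&=\{(a,b,z):z(y)=0,\text{ and }a_e=b_e=0\text{ whenever }f_e(y)\ne0\}.
\end{align*}
Their indices are at most $p^4$ and $p^{4|y|+2}$, respectively. The $m+l$ standard generators of $W$ have length at most $D+1$. Let $G$ act on the cosets of all the $H_e$, and of the $H_y$ for these generators $y$. The action is faithful and has $O(m)$ orbits of bounded size. It is computed directly from the formula for the product.

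(b) Let $u^0$ violate $\nu$ equations. Then $y^0=(1,\ldots,1;u^0)$ has length $\nu$, and $py^0=\kappa$. Replace the first standard generator of $W$ by $y^0$, and let $B\subseteq Y$ consist of the images of the resulting generators. Then $Y$ is the direct sum of the cyclic groups $\langle y\rangle$, $y\in B$. Let $G$ act on the cosets of the $H_e$ and of the $H_y$ with $y\in B$. The action is faithful and has the required size.

Let $h$ preserve the orbitals. On each orbit $G$ induces a regular group, so $h$ acts there as some element of $G$. Since $G$ maps onto $\prod_eG/H_e$, we can assume that $h$ is trivial on every $G/H_e$. If $f_e(y)\ne0$, the graph of the projection $G/H_y\to G/H_e$ is an orbital. It follows that $h$ acts on $G/H_y$ as an element $z_y\in Z$. By the choice of $B$, there is $z\in Z$ with $z(y)=z_y(y)$ for all $y\in B$. Then $h$ is induced by $z$.

(c) Suppose that $G$ has a closed action on a set $X$ with $|X|<p^{\nu/4}$. For $x\in X$, let $Z_x=Z\cap G_x$, and let $Y_x\le Y$ be the annihilator of $Z_x$. Both depend only on the orbit of $x$. Two elements of $Z$ act in the same way on this orbit if and only if they agree on $Y_x$.

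We first show that every $y\in Y_x$ has length less than $\nu/4$. Consider the alternating form $\sum_e(a_eb'_e-a'_eb_e)f_e(y)$ on $G/Z=A\times A$. Its radical has index at least $p^{2|y|}$. The image of $G_x$ is totally isotropic, because $[G_x,G_x]\le Z_x$. Hence $p^{|y|}\le|G:G_x|<p^{\nu/4}$.

Next we show that every $y\in Y$ with $|y|<\nu/4$ has a representative $\hat y\in W$ in which fewer than $m/4$ of the coordinates $y_i$ are nonzero. Take any representative $(y_1,\ldots,y_m;u)$. If no value were taken by more than $m/2$ of the $y_i$, then at least $m/2$ edges of $X_m$ would join different values. This is impossible, as $|y|<m/4$. So some value $k$ is taken more than $m/2$ times, and by expansion at most $|y|$ of the $y_i$ differ from $k$. If $k$ were a unit, $k^{-1}u$ would violate at most $2|y|<\nu$ equations. Thus $p$ divides $k$, and we obtain $\hat y$ by subtracting a multiple of $\kappa$.

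A nonzero multiple of $\kappa$ has $m$ nonzero coordinates. Therefore $\hat y$ is unique, and $\widehat{y+y'}=\hat y+\hat y'$ whenever $y$, $y'$ and $y+y'$ all have length less than $\nu/4$. Let $\varphi(y)\in\Z_{p^2}$ be the first coordinate of $\hat y$. Then $\varphi$ is a function on $\bigcup_xY_x$ whose restriction to each $Y_x$ is a homomorphism.

Define a permutation $h$ of $X$ by letting it act on the orbit of $x$ as any element of $Z$ which extends $\varphi|_{Y_x}$. Given $x,x'\in X$, the homomorphisms $\varphi|_{Y_x}$ and $\varphi|_{Y_{x'}}$ agree on $Y_x\cap Y_{x'}$. They extend to $Y_x+Y_{x'}$, and then to $Y$. So a single element of $Z$ agrees with $h$ at both $x$ and $x'$, and $h$ preserves every orbital. Since the action is closed, $h$ is induced by an element $z\in G$. As $h$ commutes with $G$, we have $z\in Z$, and $z$ agrees with $\varphi$ on every $Y_x$.

The action is faithful, so $\bigcap_xZ_x=0$ and the $Y_x$ generate $Y$. Hence the elements $\hat y$, for $y\in\bigcup_xY_x$, generate $W$ together with $\kappa$. But $\kappa$ lies in the Frattini subgroup $pW$, so they generate $W$ by themselves. It follows that the composite $W\to Y\xrightarrow{z}\Z_{p^2}$ is the projection onto the first coordinate. Evaluating at $\kappa$ gives $0=p$ in $\Z_{p^2}$, a contradiction.
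\end{proof}

\begin{theorem}\label{classtwo}
For each prime $p$ there is $\delta_p>0$ such that, for all large $n$, the group $S_n$ has a $p$-subgroup $G$ of class two with $\alpha(G)\ge2^{\delta_pn}$ and $\beta(G)\ge2^{\delta_pn}$.
\end{theorem}
\begin{proof}
Let $\mathcal S$ consist of $m=\lfloor n/C\rfloor$ copies of the equation $0=1$, with no unknowns. Then $\nu=m$, and the result follows from Proposition \ref{system}(a) and (c).
\end{proof}

\begin{theorem}\label{hard}
There is $\delta>0$ with the following property. For every $0<\varepsilon<\delta$, given permutations of degree $n$ which generate a $2$-group $G$ of class at most two, it is NP-hard to distinguish between $\beta(G)\le2^{\varepsilon n}$ and $\beta(G)\ge2^{\delta n}$. The same holds for $\alpha$.
\end{theorem}
\begin{proof}
By a theorem of H\aa stad \cite{Has}, for every small $\eta>0$ it is NP-hard to distinguish between $\nu\le\eta m_0$ and $\nu\ge m_0/3$, for systems of $m_0$ equations over $\Z_2$ with three unknowns in each equation. Repeating equations, we can assume that $m_0$ is large.

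We bound the number of occurrences as in \cite{PY}. An unknown that occurs $j$ times is replaced by $j$ copies, one for each occurrence, and for each edge of $X_j$ we add an equation saying that the corresponding copies are equal. Giving all the copies their majority value never increases the number of violated equations, so $\nu$ does not change. The new system $\mathcal S$ has $3m_0$ unknowns, each in at most $D+1$ equations, and it has $m$ equations with $m_0\le m\le(1+3D/2)m_0$.

Represent $G=G(\mathcal S)$ on $n=Cm$ points by Proposition \ref{system}(a), adding fixed points if necessary. If $\nu\le\eta m_0$, then Proposition \ref{system}(b) and Lemma \ref{convert} show that $\alpha(G)$ and $\beta(G)$ are at most $2^{5\eta n}$. If $\nu\ge m_0/3$, then Proposition \ref{system}(c) shows that both are at least $2^{m_0/12}\ge2^{\delta n}$, where $\delta=1/(12C(1+3D/2))$. Take $\eta=\varepsilon/5$.
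\end{proof}

\end{document}
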